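\documentclass[reqno]{amsart}

\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\flow}{\mathsf{m}}

\title{Relative Growth and Return Probabilities in Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the density of an infinite normal subgroup in two consecutive spheres of a
non-elementary hyperbolic group is comparable, after a linear change of time, to the return
probability of simple random walk on the quotient. Nothing is assumed about the quotient.
We also show that the asymptotic formula of Cantrell and Sharp for free abelian quotients
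holds exactly when the quotient is virtually nilpotent. Without normality both halves of the
comparison can fail, but every subgroup of infinite index has density $O(n^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction and Results}

Throughout, $G$ is a non-elementary hyperbolic group, $S$ is a finite symmetric generating
set, and $W_n$ and $B_n$ are the sphere and ball of radius $n$ about the identity.
Coornaert \cite{coor} proved that, for some $\lambda>1$ and $C\ge1$,
\begin{equation}\label{coor}
C^{-1}\lambda^n\le \#W_n\le C\lambda^n \qquad (n\ge0).
\end{equation}
We are interested in the relative growth $\#(W_n\cap H)$ of a subgroup $H$. When $H$ has
infinite index, Gou\"ezel, Math\'eus and Maucourant \cite[Section 4]{gmm} showed that
\begin{equation}\label{gmm}
\#(W_n\cap H)=o(\lambda^n).
\end{equation}
By a theorem of Coulon, Dal'Bo and Sambusetti \cite{cds}, the saving in (\ref{gmm}) is
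exponential if and only if $H$ is not co-amenable. This leaves the size of the saving open
in the co-amenable case.

For a free group with a free basis, Grigorchuk's cogrowth formula \cite{gri} turns the problem
into one about random walks. For other groups, the case that has been studied is that of a
normal subgroup $N$ with $G/N\cong\mathbb Z^\nu$. Following work of Pollicott and Sharp
\cite{ps} on surface groups and of Sharp \cite{sharp} on certain Kleinian groups,
Cantrell and Sharp \cite{cs} proved, for all $G$ and $S$, that such a subgroup satisfies
\begin{equation}\label{cs1}
\#(W_n\cap N)=O(\lambda^n n^{-\nu/2})
\end{equation}
and that, for some $D\ge1$ and $C>0$,
\begin{equation}\label{cs2}
\#(W_{Dn}\cap N)\sim C\lambda^{Dn}(Dn)^{-\nu/2}.
\end{equation}
Our purpose is to remove the hypothesis on the quotient.

We need some notation. We write $a\asymp b$ if $a/b$ is bounded above and below by positive
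constants. Let $\mu$ be the uniform probability measure on $S$. For a subgroup $H$, put
\[
p_H(t)=e^{-t}\sum_{k=0}^\infty\frac{t^k}{k!}\,\mu^{*k}(H).
\]
This is the return probability of continuous time simple random walk on the Schreier graph
$H\backslash G$. It is non-increasing in $t$, and $p_H(t)\ge e^{-t}$.

\begin{theorem}\label{main}
Let $N$ be any infinite normal subgroup of $G$. There exists $K\ge1$ such that
\begin{equation}\label{upper}
\#(W_n\cap Ng)\le K\lambda^n\,p_N(n/K)
\end{equation}
for all $n\ge1$ and $g\in G$, and
\begin{equation}\label{lower}
\#(W_n\cap N)+\#(W_{n+1}\cap N)\ge K^{-1}\lambda^n\,p_N(Kn)
\end{equation}
for all sufficiently large $n$.
\end{theorem}

Up to constant factors and linear changes of time, $p_N$ depends only on the quasi-isometry
class of $G/N$ \cite{psc}. The same is therefore true of the density of $N$ in
$W_n\cup W_{n+1}$. When $p_N$ decays polynomially, the estimates can be refined to an
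asymptotic formula.

\begin{theorem}\label{nil}
There is an integer $D\ge1$, depending only on $G$ and $S$, with the following property.
If $N\triangleleft G$ and $G/N$ has polynomial growth of degree $d\ge1$, then there are constants
$C_0>0$ and $C_1,\dots,C_{D-1}\ge0$ such that
\[
\#(W_n\cap N)=(C_r+o(1))\frac{\lambda^n}{n^{d/2}}
\]
as $n\to\infty$ with $n\equiv r \pmod D$.
\end{theorem}

These two theorems contain the result of \cite{cs} and identify the exact range in which its
conclusions hold.

\begin{corollary}\label{range}
Let $N\triangleleft G$ be infinite and of infinite index, and let $\nu>0$.
\begin{enumerate}
\item The bound (\ref{cs1}) fails if and only if $G/N$ has polynomial growth of degree less
than $\nu$.
\item The formula (\ref{cs2}) holds for some $D\ge 1$ and $C>0$ if and only if $G/N$ has
polynomial growth of degree $\nu$.
\item If $G/N$ has exponential growth, then $\#(W_n\cap N)=O(\lambda^n\exp(-cn^{1/3}))$ for some
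$c>0$. If it is also polycyclic, then, for some $C>0$, the left hand side of (\ref{lower}) is at
least $\lambda^n\exp(-Cn^{1/3})$ for large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use the classical estimates of Varopoulos, Hebisch--Saloff-Coste and Alexopoulos
(see \cite{hsc} and \cite[Sections 14 and 15]{woess}), together with Gromov's theorem
\cite{gromov}. If $G/N$ has polynomial growth of degree $d$, then $p_N(t)\asymp t^{-d/2}$ for
$t\ge1$. Otherwise $p_N(t)=O(t^{-A})$ for every $A$. For exponential growth,
$p_N(t)=O(\exp(-ct^{1/3}))$, and there is a lower bound of the same form for polycyclic groups.
So (1) and (3) follow from Theorem \ref{main}. If (\ref{cs2}) holds, then (\ref{upper}) forces
$G/N$ to have polynomial growth. Thus (2) follows from Theorem \ref{nil}.
\end{proof}

For example, if $G/N$ is the discrete Heisenberg group, then \cite[Corollary 1.2]{cs} gives the
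bound $O(\lambda^n/n)$, while the true order is $\lambda^n/n^2$.

\begin{remark}
Two spheres are needed in (\ref{lower}), and neither parity can be singled out. The commutator
subgroup of a free group misses the spheres of odd radius. In
$\mathbb Z/2*\mathbb Z/3$, with the usual generators, the kernel of the map onto $\mathbb Z/2$
misses $W_n$ whenever $n\equiv2\pmod 4$.
\end{remark}

It is natural to ask whether Theorem \ref{main} holds for all infinite subgroups. It does not,
but there is a universal rate in (\ref{gmm}). The case $G/H\cong\mathbb Z$ shows that the
exponent below cannot be improved.

\begin{theorem}\label{sub}
\textup{(1)} There exists $C>0$, depending only on $G$ and $S$, such that
\[
\#(W_n\cap Hg)\le C\lambda^n\left(\frac1{\sqrt n}+\frac1{[G:H]}\right)
\]
for every subgroup $H$, every $g\in G$ and every $n\ge1$.

\textup{(2)} For a suitable pair $(G,S)$, there is an infinite subgroup for which the analogue of
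(\ref{upper}) with $g=1$ fails for every $K$, and another for which the analogue of
(\ref{lower}) fails for every $K$.
\end{theorem}

As in \cite{gmm}, we express relative growth in terms of a Markov chain on the product of a
geodesic automaton with the coset space. The Fourier analysis used in \cite{cs} is not available
for a general quotient, and two further difficulties arise.

(i) The chain is not reversible. For the upper bound, we compare its transition operator $P$
with $P^*P$, and $P^*P$ with simple random walk, under a von Neumann trace. The use of the trace
to compare return probabilities is due to Pittet and Saloff-Coste \cite{psc}.

(ii) The lower bound would be false if the chain had a drift. We deduce from (\ref{coor}) that
the drift vanishes in the homology of a finite index subgroup of $G$. This single abelian
statement gives a diffusive estimate on every quotient, by a cycle argument of the kind used for
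centred random walks \cite{mathieu}, \cite{dungey}. We then produce elements of $N$ by joining
geodesics and their inverses, with a separate choice of length for each spectral scale.

Finally, we turn to the relative growth series $F_N(z)=\sum_{n\ge0}\#(W_n\cap N)z^n$, which
Cantrell and Sharp showed is not rational when $G/N\cong\mathbb Z^\nu$, $\nu \ge 1$. A power
series is \emph{D-finite} if it satisfies a non-trivial linear differential equation with
polynomial coefficients. Rational and algebraic series are D-finite.

\begin{corollary}\label{series}
If $G/N$ is infinite and amenable, then $F_N$ is not rational. If moreover $G/N$ is not
virtually nilpotent, then $F_N$ is not D-finite.
\end{corollary}

\begin{proof}
By Kesten's criterion, $p_N(t)=e^{-o(t)}$. So (\ref{lower}) shows that $F_N$ has radius of
convergence $1/\lambda$, and $1/\lambda$ is a singular point by Pringsheim's theorem. By
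(\ref{gmm}) it is not a pole, which proves the first claim.

Now suppose that $G/N$ is not virtually nilpotent. By Corollary \ref{range}(1), every derivative
of $F_N$ is bounded on $[0,1/\lambda)$. If $F_N$ is D-finite, then it is a $G$-function in
Siegel's sense, because its coefficients are integers. By the Andr\'e--Chudnovsky--Katz theorem
\cite{andre}, its minimal differential equation has regular singularities with rational
exponents. Hence, for small $s=1-\lambda z>0$, $F_N$ is a finite sum of terms
$s^r(\log s)^j\phi(s)$, with $r\in\mathbb Q$, $j \in \mathbb Z_{\ge0}$ and $\phi$ holomorphic at
$0$. Since all derivatives are bounded, only non-negative integer powers of $s$, without
logarithms, survive in the expansion. So $F_N$ is holomorphic at $1/\lambda$, a contradiction.
\end{proof}

\begin{remark}
(i) The last argument is that of Bell and Mishna \cite{bm}, who proved the corresponding
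statement for cogrowth series. The first claim of the corollary can also be read off from
\cite{gmm} and \cite{cds}.

\noindent
(ii) Boulanger \cite{boul} has related orbit counting for Kleinian groups to heat kernels.
The counterpart of Theorem \ref{nil} for centred random walks on groups is due to
Alexopoulos \cite{alex}.
\end{remark}

\section{Preliminaries}

The letters $c$ and $C$ denote positive constants which may change from line to line.
Write $|g|$ for word length, $\dist$ for the word metric and
$(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$. Hyperbolicity means that, for some $\delta\ge0$ and all
$w,x,y,z\in G$,
\begin{equation}\label{four}
\dist(w,x)+\dist(y,z)\le
\max\{\dist(w,y)+\dist(x,z),\,\dist(w,z)+\dist(x,y)\}+2\delta .
\end{equation}
Equivalently, $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$. We begin with two geometric
lemmas of a standard kind (compare \cite{al}).

\begin{lemma}\label{prod}
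\textup{(1)} Given $x\in G$ and $n,k\ge0$, there are at most $C\lambda^{k/2}$ pairs $(g,h)$ with
$gh=x$, $|h|=n$ and $|g|+|h|=|x|+k$.

\textup{(2)} For each $c>0$ there exists $c'>0$ such that, if $A\subset W_m$ and $A'\subset W_n$
satisfy $\#A\ge c\lambda^m$ and $\#A'\ge c\lambda^n$, then $\#(AA')\ge c'\lambda^{m+n}$.
\end{lemma}

\begin{proof}
If there is a pair as in (1), then $0\le n-k/2\le|x|$. Fix a vertex $y$ on a geodesic from $1$
to $x$ with $\dist(y,x)=\lfloor n-k/2\rfloor$. Applying (\ref{four}) to $g,y,1,x$ gives
$\dist(g,y)\le k/2+2\delta+1$, so (1) follows from (\ref{coor}).

By (1), the number of pairs in $W_m\times W_n$ whose product has length at most $m+n-k_0$ is at
most $C\sum_{k\ge k_0}\lambda^{m+n-k/2}$. Choose $k_0$, depending on $c$, so that this is at most
$\frac12c^2\lambda^{m+n}$. On the remaining pairs of $A\times A'$, multiplication is at most
$C\lambda^{k_0/2}$-to-one. This proves (2).
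\end{proof}

\begin{lemma}\label{glue}
Let $N\triangleleft G$ be infinite. The following hold for every sufficiently large $R$.
\begin{enumerate}
\item For all $g,h\in G$ there exists $a\in N\cap B_R$ with $\big||gah|-|g|-|h|\big|\le R$.
\item If $R\le|w|\le n$, there exists $x\in G$ with $|x|\le R(n-|w|+1)$ and
$|x^{-1}wx|\in\{n,n+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An infinite subgroup of $G$ contains an element of infinite order \cite[Chapitre 8]{gh}. Taking
conjugates, we find $b_1,b_2,b_3\in N$ of infinite order with pairwise disjoint fixed sets in
$\partial G$. Then $|b_i^r|\asymp|r|$, and $(b_i^r|b_j^s)$ is bounded over $i\ne j$ and
$r,s\in\mathbb Z$. Hence there is $M$ such that, for any $y\in G$ and $r\in\mathbb Z$, at most one
index $i$ has $(y|b_i^r)>M$. Also, if $(x^{-1}|y)\le M$, $(y^{-1}|z)\le M$ and $|y|>2M+\delta$,
then (\ref{four}) applied to $x^{-1},y,1,yz$ gives
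\begin{equation}\label{three}
|xyz|\ge|x|+|y|+|z|-4M-2\delta .
\end{equation}

For (1), fix $r$ with $|b_i^r|>2M+\delta$ for each $i$. Some $i$ satisfies both
$(g^{-1}|b_i^r)\le M$ and $(h|b_i^{-r})\le M$. Take $a=b_i^r$ and use (\ref{three}).

For (2), choose $r=O(n-|w|+1)$ with $2|b_i^r|\ge n-|w|+4M+2\delta$ for each $i$. Some $z=b_i^r$
satisfies $(w|z)\le M$ and $(w^{-1}|z)\le M$, so $|z^{-1}wz|\ge n$ by (\ref{three}). As $x$ runs
through the prefixes of a geodesic word for $z$, the length $|x^{-1}wx|$ changes by at most $2$ at
each step. Take the first prefix for which it is at least $n$.
\end{proof}

We next recall the strongly Markov structure of $G$, which goes back to Cannon \cite{can}.

\begin{proposition}[{\cite[Chapitre 9, Th\'eor\`eme 13]{gh}}]
There is a finite directed graph $\mathcal G$, with a vertex $\ast$ and edges labelled by $S$, such
that multiplying the labels along a path gives a bijection from the paths of length $n$ starting
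at $\ast$ onto $W_n$, for every $n\ge0$.
\end{proposition}

Write $l(\gamma)$ for the length of a path and $\rho(\gamma)\in G$ for the product of its labels.
We may assume that every vertex can be reached from $\ast$. Then $|\rho(\gamma)|=l(\gamma)$ for
every path, and $\rho$ is injective on the paths with a given initial vertex. The strongly
connected components of $\mathcal G$ have spectral radius at most $\lambda$. Those with spectral
radius $\lambda$ are called \emph{maximal}, and there is at least one.

\begin{proposition}[{\cite[Lemma 4.10]{cf}}]\label{cf}
No path in $\mathcal G$ meets two different maximal components.
\end{proposition}

Let $\mathcal B$ be a maximal component, with period $\varpi$. Fix a vertex $v$ of $\mathcal B$
and let $V$ be its cyclic class. Let $\Omega_n\subset W_n$ be the set of elements $\rho(\gamma)$,
where $\gamma$ is a path of length $n$ from $v$ to $v$. By the Perron--Frobenius theorem, for all
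large $n\in\varpi\mathbb Z$ we have $\#\Omega_n\asymp\lambda^n$, and there is a path of length $n$
from any vertex of $V$ to any other. Let $\Gamma_n$ be the subgroup generated by
$\Omega_n\Omega_n^{-1}$, and let $\Gamma$ be the subgroup generated by all the $\Gamma_n$.

\begin{lemma}\label{index}
The subgroup $\Gamma$ has finite index in $G$. There is a positive multiple $L_0$ of $\varpi$ such
that, for every positive multiple $L$ of $L_0$, we have $\Omega_L\subset\Gamma$ and each of
$\Omega_L\Omega_L^{-1}$ and $\Omega_L^{-1}\Omega_L$ generates $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{prod}(2), $\#(B_{2n}\cap\Gamma)\ge\#(\Omega_n\Omega_n^{-1})\ge c\lambda^{2n}$ for
large $n\in\varpi\mathbb Z$. So $\Gamma$ has finite index by (\ref{gmm}), and in particular it is
finitely generated. The identity $gh^{-1}=(gx)(hx)^{-1}$ shows that
$\Gamma_n\subset\Gamma_{n+n'}$ whenever $\Omega_{n'}\neq\emptyset$. Hence, for some
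$n_0\in\varpi\mathbb N$, we have $\Gamma_n=\Gamma$ for all $n\ge n_0$ in $\varpi\mathbb Z$.

Take $g\in\Omega_{n_0}$ and $j\ge1$ with $g^j\in\Gamma$, and put $L_0=jn_0$. If $L$ is a positive
multiple of $L_0$, then $\Omega_L$ contains an element $g_0\in\Gamma$. Therefore
$\Omega_L\subset\Gamma g_0=\Gamma$ and
$\langle\Omega_L^{-1}\Omega_L\rangle=\langle g_0^{-1}\Omega_L\rangle=g_0^{-1}\Gamma_Lg_0=\Gamma$.
\end{proof}

Fix a single $L$ which satisfies Lemma \ref{index} for every maximal component, and which is so
large that paths of length $L$ join all ordered pairs of vertices in each set $V$. It depends only
on $G$ and $S$. The following construction is made for each $\mathcal B$, which we suppress from
the notation.

Let $\mathcal H$ be the directed multigraph with vertex set $V$ whose edge set $E$ consists of the
paths of length $L$ in $\mathcal G$ between vertices of $V$. We write $\gamma^-$ and $\gamma^+$ for
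the first and last vertices of a path. Put $t_v=1$, and for $u\in V\setminus\{v\}$ let $t_u$ be the
image under $\rho$ of some edge of $\mathcal H$ from $v$ to $u$. For a path $\gamma$ in
$\mathcal H$, define
\[
\theta(\gamma)=t_{\gamma^-}\,\rho(\gamma)\,t_{\gamma^+}^{-1}.
\]
This is multiplicative under concatenation and equals $\rho$ on loops at $v$. It takes values in
$\Gamma$: if $\gamma'\in E$ goes from $\gamma^+$ to $v$, then both
$t_{\gamma^-}\rho(\gamma)\rho(\gamma')$ and $t_{\gamma^+}\rho(\gamma')$ lie in $\Gamma$ by Lemma
\ref{index}. The induced homomorphism $\theta:\pi_1(\mathcal H,v)\to\Gamma$ is onto.

The adjacency matrix of $\mathcal H$ is positive and has a positive right eigenvector $\chi$ with
eigenvalue $\lambda^L$. Give a path $\gamma$ with $k$ edges in $\mathcal H$ the probability
\[
\mathbb P(\gamma)=\lambda^{-kL}\chi(\gamma^+)/\chi(\gamma^-).
\]
This defines an irreducible aperiodic Markov chain on $\mathcal H$. Let $\pi$ be its stationary
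distribution and put $\flow(\gamma)=\pi(\gamma^-)\mathbb P(\gamma)$.

Now let $X$ be a countable set with a right action of $\Gamma$. Make $Y=V\times X$ into a graph by
joining $(\gamma^-,x)$ to $(\gamma^+,x\theta(\gamma))$ for $\gamma\in E$ and $x\in X$. As an
undirected graph, its components are the products of $V$ with the $\Gamma$-orbits. The chain lifts
to $Y$, with transition operator
\[
Pf(u,x)=\sum_{\gamma\in E,\ \gamma^-=u}\mathbb P(\gamma)f(\gamma^+,x\theta(\gamma))
\]
and invariant measure $\pi(u,x)=\pi(u)$. Norms and inner products of functions on $Y$ are those of
$\ell^2(Y,\pi)$. The operator $P$ is a contraction, and $P^*$ is the transition operator of the
reversed chain. All our operators have real matrices, so we may work with real functions. Put
\[
\cE(f)=\langle(I-P)f,f\rangle
=\frac12\sum_{\gamma\in E}\sum_{x\in X}\flow(\gamma)
\big|f(\gamma^+,x\theta(\gamma))-f(\gamma^-,x)\big|^2 .
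\]
Let $\delta_y=\mathbf 1_{\{y\}}/\pi(y)$ and $q_k(y,z)=\langle P^k\delta_z,\delta_y\rangle$, so that
$q_k(y,z)\pi(z)$ is the probability of moving from $y$ to $z$ in $k$ steps. Then
\begin{equation}\label{split}
q_k(y,z)\le\|P^j\delta_z\|\,\|P^{*j}\delta_y\|,\qquad j=\lfloor k/2\rfloor .
\end{equation}

To relate $q_k$ to relative growth, call a path in $\mathcal G$ a \emph{head} if it starts at
$\ast$ and meets $V$ exactly at its last vertex. Call it a \emph{tail} if it starts in $V$ and has
fewer than $L$ edges in $\mathcal B$.

\begin{lemma}\label{count}
There exists $\eta>0$ such that, uniformly over subgroups $H$ and elements $g\in G$, and with
$X=H\backslash G$,
\[
\lambda^{-n}\#(W_n\cap Hg)=\sum_{\mathcal B}\sum_{\alpha,\beta}c_{\alpha\beta}\,
q_k(y_\alpha,z_\beta)+O(e^{-\eta n}).
\]
The inner sum is over heads $\alpha$ and tails $\beta$ for which $l(\alpha)+l(\beta)\le n/2$ and
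$k=(n-l(\alpha)-l(\beta))/L$ is an integer. The points $y_\alpha,z_\beta\in Y$ do not depend on
$n$. The constants $c_{\alpha\beta}>0$ do not depend on $n$, $H$ or $g$, and their sum over all
heads and tails is finite.
\end{lemma}

\begin{proof}
For some $\lambda_0<\lambda$, there are $O(\lambda_0^j)$ paths of length $j$ with at most $L$ edges
in maximal components. By Proposition \ref{cf}, this bound applies to heads, to tails and to paths
which miss all the sets $V$. Any other path from $\ast$ meets exactly one maximal component and
factors uniquely as $\alpha\gamma\beta$, where $\alpha$ is a head, $\gamma$ is a path in
$\mathcal H$ and $\beta$ is a tail. Put $u=\alpha^+$, $u'=\beta^-$ and
\[
y_\alpha=(u,H\rho(\alpha)t_u^{-1}),\qquad z_\beta=(u',Hg\rho(\beta)^{-1}t_{u'}^{-1}).
\]
Then $\rho(\alpha\gamma\beta)\in Hg$ if and only if the lift of $\gamma$ from $y_\alpha$ ends at
$z_\beta$. The number of such $\gamma$ with $k$ edges is
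$\lambda^nc_{\alpha\beta}q_k(y_\alpha,z_\beta)$, where
$c_{\alpha\beta}=\lambda^{-l(\alpha)-l(\beta)}\chi(u)\pi(u')/\chi(u')$. The sum of these constants
over $l(\alpha)+l(\beta)\ge j$ is exponentially small in $j$. Since $q_k\le1/\min\pi$, the terms
with $l(\alpha)+l(\beta)>n/2$ may be absorbed into the error.
\end{proof}

We shall also use two facts about a finite faithful normal trace $\tau$ on a von Neumann algebra.
For integers $j\ge1$,
\begin{equation}\label{trace}
\tau(A^{*j}A^j)\le\tau((A^*A)^j),\qquad\text{and}\qquad
\tau(A^j)\le\tau(B^j)\ \text{ if }0\le A\le B .
\end{equation}
The first is H\"older's inequality $\|A^j\|_2\le\|A\|_{2j}^j$ for the norms defined by $\tau$.
See \cite[Theorem 4.2, Lemma 2.5 and Corollary 2.8]{fk}.

\section{Proof of Theorem \ref{main}}

We first show that one step of the chain loses a definite amount of norm, unless the function is
nearly constant along edges.

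\begin{lemma}\label{coer}
For each $g\in\Gamma$ there is a constant $C_g$, independent of $X$, such that
\[
\sum_{x\in X}|f(u',xg)-f(u,x)|^2\le C_g\big(\|f\|^2-\|Pf\|^2\big)\le2C_g\,\cE(f)
\]
for all $u,u'\in V$ and $f\in\ell^2(Y,\pi)$. The same holds with $P^*$ in place of $P$.
\end{lemma}

\begin{proof}
The second inequality holds because $2\cE(f)-\|f\|^2+\|Pf\|^2=\|f-Pf\|^2$. For the first, the
usual formula for a variance gives
\[
\|f\|^2-\|Pf\|^2=\frac12\sum_{\substack{\gamma_1,\gamma_2\in E\\ \gamma_1^-=\gamma_2^-}}
\flow(\gamma_1)\mathbb P(\gamma_2)\sum_{x\in X}
\big|f(\gamma_1^+,x\theta(\gamma_1))-f(\gamma_2^+,x\theta(\gamma_2))\big|^2 .
\]
Call two points of $V\times\Gamma$ siblings if both can be reached in one step from a common point.
Every point has a sibling in $\{v\}\times\Gamma$. Moreover, $(v,x)$ and $(v,xh_1^{-1}h_2)$ are
siblings for $h_1,h_2\in\Omega_L$. By Lemma \ref{index}, there is therefore a sequence
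$(u_i,g_i)$ from $(u,1)$ to $(u',g)$ in which consecutive terms are siblings. Each sum
$\sum_x|f(u_i,xg_i)-f(u_{i-1},xg_{i-1})|^2$ is one of the inner sums displayed above, and the
Cauchy--Schwarz inequality finishes the proof. For $P^*$, reverse the edges and use
$\Omega_L\Omega_L^{-1}$.
\end{proof}

For the rest of this section, $N$ is an infinite normal subgroup and $Q=G/N$. Let $Q_0$ be the
image of $\Gamma$ in $Q$. As a right $\Gamma$-set, $Q$ is a finite disjoint union of copies of
$Q_0$.

\begin{proposition}\label{kernel}
If $X=Q$ or $X=Q_0$, then for all $y\in Y$ and $j\ge1$,
\[
\|P^j\delta_y\|^2+\|P^{*j}\delta_y\|^2\le Cp_N(cj).
\]
\end{proposition}

\begin{proof}
We may take $X=Q_0$. The operators on $\ell^2(Y,\pi)$ which commute with left translation by $Q_0$
form a von Neumann algebra containing $P$. It carries the finite trace
\[
\tau_0(A)=\sum_{u\in V}\pi(u)\langle A\delta_{(u,1)},\delta_{(u,1)}\rangle .
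\]
By translation invariance, both terms to be estimated are at most a constant times
$\tau_0(P^{*j}P^j)=\tau_0(P^jP^{*j})$. Let $S_0$ be a finite symmetric generating set of $\Gamma$
and put
\[
\Delta_0f(u,x)=f(u,x)-\frac1{\#S_0}\sum_{s\in S_0}f(u,xs).
\]
Lemma \ref{coer} gives $0\le P^*P\le I-c\Delta_0\le e^{-c\Delta_0}$. So, by (\ref{trace}),
\[
\tau_0(P^{*j}P^j)\le\tau_0((P^*P)^j)\le\tau_0(e^{-cj\Delta_0})=\#V\cdot p^0(cj),
\]
where $p^0$ is the return probability of the continuous time walk on $Q_0$ defined by $S_0$.
Since $Q_0$ has finite index in $Q$, the quasi-isometry invariance of return probabilities
\cite{psc} gives $p^0(t)\le Cp_N(t/C)$.
\end{proof}

This will give the upper bound. The first step towards the lower bound is to show that the chain
has no drift.

\begin{lemma}\label{drift}
Every homomorphism $\psi:\Gamma\to\mathbb R$ satisfies
$\sum_{\gamma\in E}\flow(\gamma)\psi(\theta(\gamma))=0$.
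\end{lemma}

\begin{proof}
Call the sum $b$ and suppose that $b\ne0$. Fix an integer $J\ge2$ and $0<\epsilon<|b|/J$, and put
\[
A_k=\{g\in\Omega_{kL}:|\psi(g)-kb|\le\epsilon k\}.
\]
Start the chain on $\mathcal H$ at $v$. The probability that it is at $v$ after $k$ steps tends to
$\pi(v)$, and each loop with $k$ edges has probability $\lambda^{-kL}$. By the law of large
numbers, $\#A_k\ge\frac12\pi(v)\lambda^{kL}$ for large $k$. So, by Lemma \ref{prod}(2), for large
$k$ each of the sets
\[
A_{ik}A_{(J-i)k}^{-1}\subset B_{JkL},\qquad i=1,\dots,J-1,
\]
has at least $c'\lambda^{JkL}$ elements, with $c'$ independent of $J$. On the $i$th set, $\psi$ is
within $\epsilon Jk<|b|k$ of $(2i-J)kb$. Hence the sets are disjoint, and
$\#B_{JkL}\ge(J-1)c'\lambda^{JkL}$. For large $J$ this contradicts (\ref{coor}).
\end{proof}

By stationarity, $\flow=\sum_{\gamma\in E}\flow(\gamma)\gamma$ is a cycle, that is, an element of
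$H_1(\mathcal H,\mathbb R)$. A linear functional on this space which vanishes on the image of
$\ker(\theta:\pi_1(\mathcal H,v)\to\Gamma)$ is represented by a cochain
$\gamma\mapsto\psi(\theta(\gamma))$, for some homomorphism $\psi:\Gamma\to\mathbb R$. By Lemma
\ref{drift}, it vanishes on $\flow$. Hence there is a finite decomposition
\begin{equation}\label{cycles}
\flow=\sum_ia_i[\zeta_i],\qquad a_i\in\mathbb R,\quad\theta(\zeta_i)=1,
\end{equation}
where the $\zeta_i$ are loops at $v$ which may cross edges in either direction. Every lift of
$\zeta_i$ to $Y$ is closed, whatever the set $X$. This yields the following sector condition.

\begin{lemma}\label{sector}
There exists $C$, independent of $X$, such that for all $f,h\in\ell^2(Y,\pi)$,
\[
|\langle(I-P)f,h\rangle|\le C\,\cE(f)^{1/2}\cE(h)^{1/2}.
\]
\end{lemma}

\begin{proof}
Abbreviate $f^-=f(\gamma^-,x)$ and $f^+=f(\gamma^+,x\theta(\gamma))$, and similarly for $h$. Put
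$\omega(\gamma)=\sum_x(f^--f^+)(h^-+h^+)$. Then
\[
\langle(I-P)f,h\rangle=\frac12\sum_{\gamma,x}\flow(\gamma)(f^--f^+)(h^--h^+)
+\frac12\sum_\gamma\flow(\gamma)\omega(\gamma).
\]
The first term has modulus at most $\cE(f)^{1/2}\cE(h)^{1/2}$. The expression defining $\omega$
changes sign when an edge is reversed, so $\omega$ is a cochain. By (\ref{cycles}), it remains to
bound $\omega(\zeta_i)$ for each $i$. Let $y_0,\dots,y_l=y_0$ be the vertices of the lift of
$\zeta_i$ from $y_0=(v,x)$. The increments of $f$ around this loop sum to zero, so
\[
\omega(\zeta_i)=\sum_{x\in X}\sum_{j=1}^l\big(f(y_{j-1})-f(y_j)\big)
\big(h(y_{j-1})+h(y_j)-2h(y_0)\big).
\]
Each $y_j$ has the form $(u_j,xg_j)$, with $u_j$ and $g_j$ independent of $x$. The required bound
follows from the Cauchy--Schwarz inequality and Lemma \ref{coer}.
\end{proof}

We now fix one maximal component and transfer this information to $\ell^2(Q)$. Let
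$U_g\xi(x)=\xi(xg)$ be the right regular representation of $G$ on $\ell^2(Q)$. For a positive
multiple $m$ of $L$, put
\[
\Delta=I-\frac1{\#S}\sum_{s\in S}U_s,\qquad T_m=\frac1{\#\Omega_m}\sum_{g\in\Omega_m}U_g .
\]
The next estimate is a non-reversible form of Ball's Markov type inequality for Hilbert space
\cite{ball}. The point is that the factor is $m$ and not $m^2$.

\begin{lemma}\label{type}
There exists $C_*$ such that $\|T_m\xi-\xi\|^2\le C_*m\langle\Delta\xi,\xi\rangle$ for all
$\xi\in\ell^2(Q)$ and all positive multiples $m$ of $L$.
\end{lemma}

\begin{proof}
Write $m=kL$. Take $X=Q$ and $f(u,x)=\xi(x)$. Writing each $\theta(\gamma)$, $\gamma\in E$, as a
word in $S$ shows that $\cE(f)\le C\langle\Delta\xi,\xi\rangle$. Put
$s_i=\langle(I-P^i)f,f\rangle$, so that $\|f-P^if\|^2\le2s_i$. Choose $j\in\{1,\dots,k\}$ with
$s_j$ maximal and let $h=\sum_{i=0}^{j-1}P^if$. Then $(I-P)h=f-P^jf$, and
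\[
\cE(h)=\sum_{i=0}^{j-1}\big(s_j-\langle f-P^jf,f-P^if\rangle\big)\le3ks_j .
\]
Lemma \ref{sector} gives $s_j=\langle(I-P)h,f\rangle\le C(ks_j\cE(f))^{1/2}$, and therefore
$s_k\le s_j\le Ck\,\cE(f)$. On the other hand, summing over the paths with $k$ edges in
$\mathcal H$ and keeping only the loops at $v$,
\[
s_k=\frac12\sum_\gamma\flow(\gamma)\|U_{\theta(\gamma)}\xi-\xi\|^2
\ge\frac{\pi(v)}{2\lambda^m}\sum_{g\in\Omega_m}\|U_g\xi-\xi\|^2 .
\]
Since $\#\Omega_m\ge c\lambda^m$, the result follows by convexity.
\end{proof}

Let $\tau(A)=\langle A\mathbf 1_{\{1\}},\mathbf 1_{\{1\}}\rangle$ be the usual trace on the von
Neumann algebra generated by the $U_g$. Thus $\tau(U_g)$ is $1$ if $g\in N$ and $0$ otherwise. Let
$\sigma$ be the spectral measure of $\Delta$ with respect to $\tau$. It is a probability measure on
$[0,2]$, and
\[
p_N(t)=\tau(e^{-t\Delta})=\int e^{-ts}\,d\sigma(s).
\]
Write $Z_n$ for the left hand side of (\ref{lower}).

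\begin{proposition}\label{spec}
There are constants $A>1$ and $c_*>0$ such that, for all sufficiently large $n$ and all integers
$k\ge1$,
\[
\sigma([0,c_*k/n])\le A^k\lambda^{-n}Z_n .
\]
\end{proposition}

\begin{proof}
Take an integer $R\ge L$ as in Lemma \ref{glue} and put $c_*=1/(2C_*)$. Applying Lemma
\ref{glue}(2) to a fixed long element of $N$ shows that $Z_n\ge1$ for large $n$. This settles the
case $k>n/(10R)$, provided that $A\ge\lambda^{10R}$.

Suppose that $k\le n/(10R)$. Let $m$ be the largest multiple of $L$ with $2k(m+R)\le n$. Then
$m\ge L$ and $2km\ge n-4kR$. Let $\Pi$ be the spectral projection of $\Delta$ for the interval
$[0,c_*k/n]$. If $\xi$ is a unit vector in its range, then Lemma \ref{type} gives
$\|T_m\xi-\xi\|^2\le1/4$, and so $\langle T_m^*T_m\xi,\xi\rangle\ge1/4$. By Jensen's inequality,
$\langle(T_m^*T_m)^k\xi,\xi\rangle\ge4^{-k}$. Hence
\[
\tau((T_m^*T_m)^k)\ge\tau(\Pi(T_m^*T_m)^k\Pi)\ge4^{-k}\tau(\Pi)=4^{-k}\sigma([0,c_*k/n]).
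\]
The left hand side is the proportion of the tuples
$(g_1,\dots,g_{2k})\in(\Omega_m^{-1}\times\Omega_m)^k$ whose product lies in $N$. The number of
these tuples is therefore at least
\begin{equation}\label{tuples}
4^{-k}(c\lambda^m)^{2k}\sigma([0,c_*k/n])\ge C^{-k}\lambda^n\sigma([0,c_*k/n]).
\end{equation}

Given such a tuple, put $w_1=g_1$ and $w_{i+1}=w_ia_ig_{i+1}$, where $a_i\in N\cap B_R$ is chosen
for the pair $(w_i,g_{i+1})$ by Lemma \ref{glue}(1). Since $N$ is normal, $w=w_{2k}$ lies in $N$.
Its length is within $2kR$ of $2km$, so $R\le n-6kR\le|w|\le n$. By Lemma \ref{glue}(2), there is
$x$ with $|x|\le R(6kR+1)$ such that $x^{-1}wx$ is one of the elements counted by $Z_n$.

We claim that the map from tuples to the elements $x^{-1}wx$ is at most $C^k$-to-one. There are at
most $C^k$ possibilities for $x$, and hence for $w$. Next, $w_{i+1}$ is the product of $w_ia_i$ and
$g_{i+1}$, where $|g_{i+1}|=m$ and $|w_ia_i|+m\le|w_{i+1}|+2R$. By Lemma \ref{prod}(1), $w_{i+1}$
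determines $(w_i,a_i,g_{i+1})$ up to a bounded number of choices. The claim follows by descending
induction on $i$. Together with (\ref{tuples}), it proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Lemma \ref{count} we have $k\ge n/(2L)$. So (\ref{split}) and Proposition \ref{kernel} give
\[
\lambda^{-n}\#(W_n\cap Ng)\le Cp_N(cn)+Ce^{-\eta n}.
\]
As $e^{-\eta n}\le p_N(\eta n)$, this proves (\ref{upper}). For the lower bound, take $K\ge 2A$ so
large that $e^{Kc_*}\ge2A$. By Proposition \ref{spec}, for large $n$,
\[
p_N(Kn)\le\sum_{k=1}^\infty e^{-Kc_*(k-1)}\sigma([0,c_*k/n])\le2A\lambda^{-n}Z_n ,
\]
which proves (\ref{lower}).
\end{proof}

\section{Proof of Theorem \ref{nil}}

Suppose that $Q=G/N$ has polynomial growth of degree $d\ge1$. Then $N$ is infinite and
$p_N(t)\asymp t^{-d/2}$ for $t\ge1$. Fix a maximal component and take $X=Q_0$. The undirected graph
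$Y$ is connected; let $\dist_Y$ be its metric and put $o=(v,1)$. We shall combine a regularity
estimate for $q_k$ with a known central limit theorem. The estimate is proved by the method of
Hebisch and Saloff-Coste \cite{hsc}.

\begin{lemma}\label{lip}
For all $y,z\in Y$ and $k\ge3$,
\[
|q_k(y,z)-q_k(o,o)|\le C\big(\dist_Y(o,y)+\dist_Y(o,z)\big)k^{-(d+1)/2}.
\]
\end{lemma}

\begin{proof}
Put $f_{j,u}=P^j\delta_{(u,1)}$. By Proposition \ref{kernel}, $\|f_{j,u}\|^2\le Cj^{-d/2}$. By
telescoping, some integer $j\in[k/3,2k/3]$ satisfies
\[
\sum_{u\in V}\big(\|f_{j,u}\|^2-\|Pf_{j,u}\|^2\big)\le Ck^{-1-d/2}.
\]
Let $y$ and $y'$ be the ends of an edge of $Y$ lying over $\gamma\in E$. By invariance under left
translations and Lemma \ref{coer},
\begin{align*}
\sum_{z'\in Y}|q_j(y,z')-q_j(y',z')|^2
&=\sum_{u\in V}\sum_{x\in Q_0}|f_{j,u}(\gamma^-,x)-f_{j,u}(\gamma^+,x\theta(\gamma))|^2\\
&\le Ck^{-1-d/2}.
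\end{align*}
Now $q_k(y,z)=\sum_{z'}q_j(y,z')q_{k-j}(z',z)\pi(z')$ and $\|P^{k-j}\delta_z\|\le Ck^{-d/4}$. So the
Cauchy--Schwarz inequality gives $|q_k(y,z)-q_k(y',z)|\le Ck^{-(d+1)/2}$. The same argument with
$P^*$ deals with the second variable. Summing along paths in $Y$ completes the proof.
\end{proof}

By Gromov's theorem, $Q_0$ has a torsion-free nilpotent subgroup $Q_1$ of finite index. This is a
cocompact lattice in a simply connected nilpotent Lie group $\mathbf N$. Write the Lie algebra as
$\bigoplus_i\mathfrak n_i$, where $\mathfrak n_i$ is a complement to the $(i+1)$th term of the
lower central series in the $i$th. For $\xi_i\in\mathfrak n_i$, define dilations and a gauge by
\[
\mathrm{dil}_s\Big(\exp\sum\xi_i\Big)=\exp\sum s^i\xi_i,\qquad
\Big\|\exp\sum\xi_i\Big\|=\max_i|\xi_i|^{1/i}.
\]
We use the following consequence of the functional central limit theorem of Ishiwata, Kawabi and
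Namba.

\begin{proposition}[{\cite[Theorem 2.2]{ikn}}]\label{clt}
Let $Y$ be a connected regular covering of a finite graph, with deck group $Q_1$. Let $(Y_k)$ be a
$Q_1$-invariant random walk along its edges, started at $o$, which can cross each edge in at least
one direction. Suppose that the walk on $Q_1\backslash Y$ is irreducible and that its stationary
edge flow has zero image under $H_1(Q_1\backslash Y,\mathbb R)\to H_1(Q_1,\mathbb R)$. Then there
is a $Q_1$-equivariant map $\Phi:Y\to\mathbf N$ such that $\mathrm{dil}_{1/\sqrt k}\,\Phi(Y_k)$
converges in law.
\end{proposition}

\begin{lemma}\label{limit}
There exists $\kappa\ge0$ such that $k^{d/2}q_k(y,z)\to\kappa$ as $k\to\infty$, for all
$y,z\in Y$.
\end{lemma}

\begin{proof}
Our chain on $Q_1\backslash Y$ is irreducible, because this graph is finite and connected and
carries a positive invariant measure. Its stationary flow is proportional to the full preimage of
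$\flow$. By (\ref{cycles}), this flow is a linear combination of loops which lift to loops in $Y$,
so it has zero image in $H_1(Q_1,\mathbb R)$. Thus Proposition \ref{clt} applies.

Put $Y(s)=\{y\in Y:\|\Phi(y)\|\le s\}$. By \cite{guiv}, word length on $Q_1$ is comparable to the
gauge at large scales, and $d=\sum_ii\dim\mathfrak n_i$. In particular $\dist_Y(o,y)\le Cs$ on
$Y(s)$ for $s\ge1$. The set $\{\|\cdot\|\le s\}$ has Haar measure proportional to $s^d$. By the
Campbell--Hausdorff formula, right multiplication by elements of a compact set changes the gauge by
a bounded amount. Tile $\mathbf N$ by left translates of a relatively compact fundamental domain for
$Q_1$. Since $Y$ consists of finitely many $Q_1$-orbits, on each of which $\pi$ is constant,
counting tiles gives $\pi(Y(s))\sim cs^d$ as $s\to\infty$.

For all but countably many $\epsilon>0$, the probability that $Y_k\in Y(\epsilon\sqrt k)$ converges
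as $k\to\infty$. By Lemma \ref{lip}, this probability is
\[
\sum_{y\in Y(\epsilon\sqrt k)}q_k(o,y)\pi(y)
=(c+o(1))\,\epsilon^d\big(k^{d/2}q_k(o,o)+O(\epsilon)\big).
\]
So the upper and lower limits of the bounded sequence $k^{d/2}q_k(o,o)$ differ by $O(\epsilon)$.
Letting $\epsilon\to0$ shows that it converges. By Lemma \ref{lip}, the limit is the same for all
$y$ and $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Put $D=L$ and take $X=Q$. For each maximal component, $k^{d/2}q_k(y,z)$ is uniformly bounded, by
(\ref{split}) and Proposition \ref{kernel}. It vanishes if $y$ and $z$ lie in different components
of $Y$, and otherwise it tends to the constant $\kappa$ of Lemma \ref{limit}. By dominated
convergence in Lemma \ref{count}, $n^{d/2}\lambda^{-n}\#(W_n\cap N)$ has a limit $C_r\ge0$ along
each residue class $r$ modulo $D$.

If $\kappa$ were zero for every maximal component, then every $C_r$ would vanish, contrary to
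(\ref{lower}). For a component with $\kappa>0$, we have
\[
\#(W_{kL}\cap N)\ge\#(\Omega_{kL}\cap N)=\lambda^{kL}\pi(v)q_k(o,o)
\sim\pi(v)\kappa\lambda^{kL}k^{-d/2}.
\]
Hence $C_0>0$.
\end{proof}

\section{Proof of Theorem \ref{sub}}

For a general subgroup there is no trace, and we use an inequality of Nash type instead.

\begin{proof}[Proof of Theorem \ref{sub}(1)]
Take $X=H\backslash G$ and put $M=[G:H]\le\infty$. No constant in this proof depends on $H$. Every
$\Gamma$-orbit in $X$, and so every component of $Y$, has at least $M/[G:\Gamma]$ points.

Let $f=P^k\delta_y$, $s_k=\|f\|^2$ and $b=\max f$. Since $f\ge0$ and $\sum_z f(z)\pi(z)=1$, we have
$s_k\le b$, and the set $\{f>b/2\}$ has at most $C/b$ points. If $s_k>C'/M$, for a suitable
constant $C'$, then this set contains no component of $Y$. In that case a simple undirected path
with at most $C/b$ edges joins a point where $f=b$ to a point where $f\le b/2$. The Cauchy--Schwarz
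inequality along this path gives $\cE(f)\ge cb^3\ge cs_k^3$. By Lemma \ref{coer},
$\cE(f)\le C(s_k-s_{k+1})$. So $s_{k+1}\le s_k-cs_k^3$, and hence $s_{k+1}^{-2}\ge s_k^{-2}+2c$, as
long as $s_k>C'/M$. Since $s_k$ is non-increasing, it follows that
\[
\|P^k\delta_y\|^2\le C(k^{-1/2}+M^{-1}).
\]
The same holds for $P^*$. Now apply (\ref{split}) and Lemma \ref{count}.
\end{proof}

The counterexamples come from attaching long dead ends to a tree, in directions which the random
walk and the counting measure weight differently.

\begin{proof}[Proof of Theorem \ref{sub}(2)]
Let $G_0$ be the free product of four groups of order two, with generators $s_1,\dots,s_4$. Put
\[
G=G_0\times\mathbb Z/10,\qquad
S=\big(\{s_1,s_2\}\times\mathbb Z/10\big)\cup\big(\{s_3,s_4\}\times\{0\}\big).
\]
The length of $(g,z)$ lies between $|g|$ and $|g|+2$, where $|g|$ is the reduced length in $G_0$.
So $\lambda=3$. The measure $\mu$ projects to the measure $\mu_1$ on $\{s_1,\dots,s_4\}$ with
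weights proportional to $(10,10,1,1)$. Let $\mu_0$ be the uniform measure on the same set.

Given $H_0\le G_0$, put $H=H_0\times\mathbb Z/10$ and $X=H_0\backslash G_0$. For $i=0,1$, let
$\mathsf g_i(x)=\sum_{k\ge0}\mu_i^{*k}(x)$, for cosets $x\in X$, be the Green function of the
$\mu_i$-walk on $X$. By symmetry of the walks,
\[
I_i:=\sum_{x\in X}\mathsf g_i(x)^2=\sum_{k=0}^\infty(k+1)\mu_i^{*k}(H_0).
\]
In particular $I_1=\int_0^\infty t\,p_H(t)\,dt$. The Green function of $\mu_0$ on $G_0$ itself is
$\frac32\,3^{-|g|}$. Its convolution square at $h$ is comparable to $(1+|h|)3^{-|h|}$, as one sees
by grouping the vertices of the tree according to their projections to the geodesic $[1,h]$.
Summing over $h\in H_0$, we obtain
\[
I_0<\infty\iff\sum_{n\ge1}n\lambda^{-n}\#(W_n\cap H)<\infty .
\]
Since $p_H$ is monotone, the analogue of (\ref{lower}) fails if $I_0<\infty=I_1$, and the analogue
of (\ref{upper}) fails if $I_1<\infty=I_0$.

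Let $\mathcal T$ be the labelled Cayley tree of $\langle s_1,s_2,s_3\rangle$. Let $w$ be $s_1s_2$
or $s_1s_3$, and let $M\ge1$ be an integer. For each $k\ge1$, attach to the vertex $w^k$ a path
with $M^k$ new vertices, whose edges are labelled $s_4,s_1,s_4,s_1,\dots$. Let $s_j$ exchange the
ends of each edge labelled $s_j$ and fix all other vertices. This is a transitive action of $G_0$,
and we take $H_0$ to be the stabiliser of the root of $\mathcal T$. It is infinite, as it contains
infinitely many conjugates of $s_4$.

We claim that $\mathsf g_i$ is constant along each attached path, including its point of
attachment, and that for reduced words in $\mathcal T$,
\[
\mathsf g_i(s_{j_1}\cdots s_{j_l})=\mathsf g_i(1)\,\phi_{j_1}\cdots\phi_{j_l},\qquad
(\phi_1,\phi_2,\phi_3)=
\begin{cases}
(\frac12,\frac12,\frac12)&\text{if } i=0,\\[2pt]
(\frac34,\frac34,\frac16)&\text{if } i=1.
\end{cases}
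\]
Indeed, the function so described, with value $1$ at the root, is harmonic away from the root. For
$i=0$ this is the identity $2+\frac12+\frac12=3$, and for $i=1$ it follows from
\[
10\cdot\tfrac43+10\cdot\tfrac34+\tfrac16=21=10\cdot\tfrac34+10\cdot\tfrac34+6 .
\]
The function is strictly superharmonic at the root and tends to zero at infinity. By the maximum
principle it is a positive multiple of the Green function, as claimed.

The restriction of $\mathsf g_i$ to $\mathcal T$ is the Green function of a symmetric irreducible
walk on the non-amenable group $\langle s_1,s_2,s_3\rangle$. It is therefore square summable, by
Kesten's criterion. So $I_i$ is finite if and only if $\sum_kM^k\mathsf g_i(w^k)^2$ converges.
For $w=s_1s_2$ and $M=4$, this geometric series has ratio $1/4$ when $i=0$ and $81/64$ when $i=1$.
Thus $I_0<\infty=I_1$. For $w=s_1s_3$ and $M=16$, the ratios are $1$ and $1/4$ respectively. Thus
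$I_1<\infty=I_0$.
\end{proof}

\end{document}
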